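\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Res{{\rm Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{On the smallest nonzero minimum of an integer polynomial over the standard simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be an integer polynomial of degree $d$ in $k$ variables with coefficients of bitsize $\tau$. We prove that, if $P$ is positive on the standard simplex, its minimum there is at least $2^{-\tau(N-1)}\big(2\binom{d+k}{k+1}\big)^{-N}$, where $N=(k+1)(d-1)^k$. This improves the bounds of Jeronimo and Perrucci and of Emiris, Mourrain and Tsigaridas. The same estimate holds for the absolute value of any nonzero minimum, and in this generality it is nearly optimal: for $d\ge10$, the coefficient of $\tau$ cannot be less than $(d-9)^k/9$. For positive polynomials, we show that the exponent $(d/2)^k$ of the classical example can be exceeded by a factor exponential in $k$, and that doubly exponentially small minima already occur in degree $3$.
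\end{abstract}

\section{Introduction}

The size of a certificate of positivity for a polynomial on a simplex is usually controlled by the minimum of the polynomial, as in the effective versions of P\'olya's theorem \cite{dLS,PR}. To express such results in terms of the input alone, one needs to know how small this minimum can be.

We study this question for the standard simplex $\Delta_k=\{x\in\R^k_{\ge0}\mid \sum_i x_i\le1\}$ and a polynomial $P\in\Z[X_1,\dots,X_k]$ of degree at most $d$ whose coefficients have bitsize at most $\tau$, that is, absolute value less than $2^\tau$. Let $m_{k,d,\tau}$ be the least value of $\min_{\Delta_k}P$ among those $P$ which are positive on $\Delta_k$. Logarithms are in base $2$.

An explicit lower bound for $m_{k,d,\tau}$, free of non-degeneracy assumptions, was given by Basu, Leroy and Roy \cite{BLR}. Jeronimo and Perrucci \cite{JP} improved it to
\begin{equation}\label{JPbound}
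m_{k,d,\tau}\ge 2^{-(\tau+1)d^{k+1}}d^{-(k+1)d^k}\binom{d+k}{k+1}^{-d^k(d-1)}.
\end{equation}
They also exhibited, for even $d\ge4$, a sum of squares with coefficients of size about $2^\tau$ and positive minimum at most $2^{-\tau(d/2)^k}$. Further bounds follow from the work of Brownawell and Yap \cite{BY} and from that of Jeronimo, Perrucci and Tsigaridas \cite{JPT}, which deals with nonzero minima of either sign on semialgebraic sets. The best dependence on $\tau$ that we know of is due to Emiris, Mourrain and Tsigaridas \cite[Eq.~(26)]{EMT}:
\begin{equation}\label{EMTbound}
\begin{split}
\log\frac1{m_{k,d,\tau}}\le{}& d(d-1)^{k-1}\Big((k+1)\tau+(k+1)d\log k+(k^2+3k+1)\log d\\
&\qquad\qquad\quad{}+d+3k+2\Big)+\frac{k^2+k}2\log d .
\end{split}
\end{equation}

Our main result is the following bound.

\begin{theorem}\label{main}
Let $k\ge1$, $d\ge2$, $N=(k+1)(d-1)^k$ and $B=\binom{d+k}{k+1}$. Let $P\in\Z[X_1,\dots,X_k]$ have degree at most $d$ and coefficients of bitsize at most $\tau$. If $P$ is positive on $\Delta_k$ or, more generally, if $\min_{\Delta_k}P\ne0$, then
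$$\Big|\min_{\Delta_k}P\Big|\ \ge\ 2^{-\tau(N-1)}\,(2B)^{-N}.$$
In particular, as $B\le d^{k+1}$ and $B\le(k+2)^{d-1}$,
$$\log\frac1{m_{k,d,\tau}}\le (k+1)(d-1)^k\Big(\tau+1+\min\big\{(k+1)\log d,\ (d-1)\log(k+2)\big\}\Big)-\tau.$$
\end{theorem}

This is stronger than both (\ref{JPbound}) and (\ref{EMTbound}) for all $k$, $d$ and $\tau$. Indeed, the right hand side of (\ref{JPbound}) is at most $(2^{\tau+1}B)^{-d^{k+1}}$, and $N<d^{k+1}$. With respect to (\ref{EMTbound}), the coefficient of $\tau$ drops from $\frac d{d-1}N$ to $N-1$, and the sum of the terms of orders $kd\log k$ and $k^2\log d$ is replaced by their minimum.

For $d=2$ the coefficient $N-1$ is exact (Example \ref{quadratic}). In higher degree, the example in \cite{JP} leaves room for an improvement by a factor of about $2^k$. Our second result shows that, in the generality of Theorem \ref{main}, there is no such room.

\begin{theorem}\label{sharp}
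For all $k\ge1$, $d\ge10$ and $\tau\ge4$, there is $P\in\Z[X_1,\dots,X_k]$ with degree at most $d$ and coefficients of bitsize at most $\tau$ such that
$$0<\Big|\min_{\Delta_k}P\Big|\le 2^{-(\tau-3)(d-9)^k/9}.$$
\end{theorem}

Thus the coefficient of $\tau$ in Theorem \ref{main} is optimal up to a factor $9(k+1)e^{8k/(d-9)}$, which is $O(k)$ when $d\ge k$. The minima in Theorem \ref{sharp} are negative, so one might still expect $(d/2)^k$ to be the right order for positive polynomials. This is false as well. Moreover, the doubly exponential behaviour begins in degree $3$, where sums of squares cannot produce it.

\begin{theorem}\label{positive}
\begin{enumerate}
\item[(a)] For $k\ge1$, $d\ge5$ and $\tau\ge33$,
$$\log\frac1{m_{k,d,\tau}}\ge\Big\lfloor\frac{\tau-1}2\Big\rfloor\, d\,\Big(4\Big\lfloor\frac d3\Big\rfloor\Big\lfloor\frac d5\Big\rfloor\Big)^{\lfloor (k-1)/2\rfloor}.$$
\item[(b)] For $n\ge1$, $k\ge3n$ and $\tau\ge16(n+1)$, we have $\log(1/m_{k,3,\tau})\ge\frac38\,\tau f_{n+1}$, where $f_1=f_2=1,\ f_3=2,\dots$ are the Fibonacci numbers.
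\end{enumerate}
\end{theorem}

We have $4\lfloor d/3\rfloor\lfloor d/5\rfloor>(d/2)^2$ for every multiple $d$ of $15$ and every $d\ge95$. We do not determine the exact base of the exponential in $k$. It lies between $d-9$ and $d-1$ for nonzero minima, whereas for positive polynomials we only place it between $2d/\sqrt{15}-O(1)$ and $d-1$.

To prove Theorem \ref{main}, we restrict $P$ to a face as in \cite{BLR} and we deform it as in \cite{JP}. Our deformation preserves the degree. This allows us to work with the discriminant of the homogenized polynomial, whose degree is exactly $N$. The deformed discriminant is a generalized characteristic polynomial in the sense of Canny \cite{Canny}, a tool which is also used in \cite{EMT}. We estimate it through its roots rather than its coefficients. Theorems \ref{sharp} and \ref{positive} are proved by explicit constructions in Section \ref{examples}.

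\section{A lower bound for the minimum}

We write $\|G\|$ for the sum of the absolute values of the coefficients of a polynomial $G$. This norm is submultiplicative. The integer $d\ge2$ is fixed, and $N_n=(n+1)(d-1)^n$.

We begin with minima which are not attained on the boundary. Until Subsection \ref{proofmain}, $P\in\Z[X_1,\dots,X_n]$ has degree at most $d$, and $m=\min_{\Delta_n}P$ is nonzero and attained only at interior points of $\Delta_n$. We set
$$F=X_0^d\,P\Big(\frac{X_1}{X_0},\dots,\frac{X_n}{X_0}\Big),\qquad \Lambda(P)=\max_{0\le i\le n}\Big\|\frac{\partial F}{\partial X_i}\Big\|.$$

\subsection{The deformation}

We use the following properties of the resultant of $n+1$ forms of degree $d-1$ in $X_0,\dots,X_n$ (see \cite[Chapter 3, Theorems 2.3 and 3.1]{CLO}). It is a homogeneous integer polynomial of total degree $N_n$ in the coefficients of the forms. It vanishes if and only if the forms have a common zero in $\C^{n+1}\setminus\{0\}$. Finally, $\Res(X_0^{d-1},\dots,X_n^{d-1})=1$.

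Let $t$ and $Y$ be new variables, and let $G=F+\frac td\sum_{i=0}^nX_i^d-YX_0^d$. Its partial derivatives with respect to $X_0,\dots,X_n$ are
$$G_0=\frac{\partial F}{\partial X_0}+(t-dY)X_0^{d-1},\qquad G_i=\frac{\partial F}{\partial X_i}+tX_i^{d-1}\quad(1\le i\le n).$$
By the properties above, $D(t,Y)=\Res(G_0,\dots,G_n)$ belongs to $\Z[t,Y]$ and is monic of degree $N_n$ in $t$. In particular $D\ne0$. Let $t^l$ be the highest power of $t$ dividing $D$, and let $S\in\Z[Y]\setminus\{0\}$ be the coefficient of $t^l$ in $D$.

\begin{lemma}\label{root}
$S(m)=0$.
\end{lemma}

\begin{proof}{Proof.}
For $t>0$, let $m_t$ be the minimum over $\Delta_n$ of $P_t=P+\frac td(1+\sum_{i=1}^nX_i^d)$. As $t\to0$, $P_t$ tends to $P$ uniformly on $\Delta_n$. Hence $m_t\to m$ and, since $\min_{\partial\Delta_n}P>m$, the value $m_t$ is attained at an interior point $w$ when $t$ is small. For $Y=m_t$, the forms $G,G_1,\dots,G_n$ vanish at $(1,w)$, and so does $G_0$ by Euler's identity. Therefore $D(t,m_t)=0$. It remains to divide by $t^l$ and let $t\to0$.
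\end{proof}

\subsection{Estimates for the deformed discriminant}

The next estimate rests on the Gershgorin argument for eigenvalues of tensors (see \cite{Qi}; see also \cite{Sombra} for general bounds on values of resultants).

\begin{lemma}\label{size}
For every $y\in\C$, $|S(y)|\le(1+\Lambda(P)+d|y|)^{N_n}$.
\end{lemma}

\begin{proof}{Proof.}
Let $t_0$ be a root of $D(\,\cdot\,,y)$. For $(t,Y)=(t_0,y)$, the forms $G_0,\dots,G_n$ have a common zero $x$, which we scale so that $\max_j|x_j|=1$. If $|x_i|=1$, the equation $G_i(x)=0$ gives $|t_0|\le\Lambda(P)+d|y|$. Since $D(\,\cdot\,,y)$ is monic of degree $N_n$, it follows that $|D(t,y)|\le(1+\Lambda(P)+d|y|)^{N_n}$ for $|t|=1$. By Cauchy's inequality, the same bound holds for each coefficient of $D(\,\cdot\,,y)$, and $S(y)$ is one of them.
\end{proof}

\subsection{Obtaining the bound}

\begin{proposition}\label{interior}
For every real number $\rho\ge1$, $|m|\ge\rho\,(1+\Lambda(P)+d\rho)^{-N_n}$.
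\end{proposition}

\begin{proof}{Proof.}
We may assume that $|m|<\rho$. Write $S=Y^jS_1$, where $S_1(0)$ is a nonzero integer. By Lemma \ref{root}, $S_1(m)=0$, so
$$S_2(Y)=S_1(Y)\,\frac{\rho^2-mY}{\rho\,(Y-m)}$$
is a polynomial. As $m$ is real, $|S_2(y)|=|S_1(y)|\le|S(y)|$ on the circle $|y|=\rho$. The maximum principle and Lemma \ref{size} now give
$\rho/|m|\le|S_2(0)|\le(1+\Lambda(P)+d\rho)^{N_n}$.
\end{proof}

\subsection{Proof of the main result}\label{proofmain}

Restricting to a face may enlarge the coefficients. We will see that the drop in dimension compensates for this.

\begin{proof}{Proof of Theorem \ref{main}.}
Let $m=\min_{\Delta_k}P\neq0$. We have to show that $|m|\ge2^\tau(2^{\tau+1}B)^{-N}$. Among the faces of $\Delta_k$ containing a minimizer (including $\Delta_k$ itself), choose a face $\sigma$ of least dimension $n$. If $n=0$, then $m$ is an integer and we are done, so assume $n\ge1$.

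Set equal to zero the variables which vanish on $\sigma$. If $0\notin\sigma$, replace in addition one of the $n+1$ remaining variables, say $X_j$, by $1$ minus the sum of the other $n$. The result is an integer polynomial $P_\sigma$ in $n$ variables, of degree at most $d$. Its minimum over $\Delta_n$ is $m$ and is attained only at interior points.

\smallskip
\emph{Case 1: $0\in\sigma$.} The sum of the exponents of a given variable over all monomials of degree $d$ in $X_0,\dots,X_k$ is $\frac d{k+1}\binom{d+k}k=B$. Hence $\Lambda(P_\sigma)\le(2^\tau-1)B$. Since $d\le B$, we get $1+\Lambda(P_\sigma)+d2^\tau\le2^{\tau+1}B$. As $N_n\le N$, the result follows from Proposition \ref{interior} with $\rho=2^\tau$.

\smallskip
\emph{Case 2: $0\notin\sigma$ and $d\ge3$.} Now $1\le n\le k-1$, so $k\ge2$ and $(d-1)N_n\le N$. There are $\binom{i+k-1}{k-1}$ monomials of degree at most $d$ in which $X_j$ has exponent $d-i$, and the substitution turns each of them into a polynomial of norm at most $k^{d-i}$. Thus
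$$\|P_\sigma\|\le(2^\tau-1)\,k^d\sum_{i\ge0}\binom{i+k-1}{k-1}k^{-i}=(2^\tau-1)\,k^d\Big(1-\frac1k\Big)^{-k}\le4k^d(2^\tau-1).$$
Since $\Lambda(P_\sigma)\le d\|P_\sigma\|$, we obtain $1+\Lambda(P_\sigma)+d2^\tau\le5dk^d2^\tau$. On the other hand,
$$5dk^d\le\big((k+2)(k+3)\big)^{d-1}\le(2B)^{d-1}.$$
The first inequality holds for $d=3$ because $15k^3\le k^2(k+5)^2$, and it persists because increasing $d$ by one multiplies its left hand side by at most $4k/3$. The second one follows from $B\ge\binom{k+3}{k+1}$. Proposition \ref{interior} with $\rho=2^\tau$ yields
$$|m|\ge2^\tau(2^{\tau+1}B)^{-(d-1)N_n}\ge2^\tau(2^{\tau+1}B)^{-N}.$$

\smallskip
\emph{Case 3: $0\notin\sigma$ and $d=2$.} Write $P_\sigma=\frac12X^TAX+b^TX+c$, where $A$ is a symmetric integer matrix. The matrix $A$ is positive semidefinite because there is an interior minimizer. It is nonsingular because otherwise a line of minimizers would reach the boundary. Hence $m=c-\frac12b^TA^{-1}b$, and $2m\det A$ is a nonzero integer. The coefficient of $X_i^2$ in $P_\sigma$ is a signed sum of three coefficients of $P$, so $\det A\le\prod_iA_{ii}\le(6\cdot2^\tau)^k$ by Hadamard's inequality. Thus $|m|\ge\frac12(6\cdot2^\tau)^{-k}$. This suffices, since $N=k+1$ and $2B=2k+4\ge6$.
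\end{proof}

\section{Examples}\label{examples}

We first dispose of the quadratic case.

\begin{example}\label{quadratic}
Let $\tau\ge3$ and $h=2^{\lfloor(\tau-1)/2\rfloor}$. The polynomial
$$(hX_1-1)^2+(hX_2-X_1)^2+\dots+(hX_k-X_{k-1})^2+X_k^2$$
is positive and has coefficients of bitsize at most $\tau$. Its value at $(h^{-1},\dots,h^{-k})\in\Delta_k$ is $h^{-2k}\le2^{-k(\tau-2)}$. So, for $d=2$, the coefficient $N-1=k$ in Theorem \ref{main} cannot be lowered.
\end{example}

\subsection{Nonzero minima close to the bound}

A square of degree $d$ can only impose an equation of degree $d/2$. To avoid this loss, we constrain most variables by a single monomial of degree about $d$, and we use only one square for each block of about $d/4$ variables.

Let $d\ge10$, $n=\lfloor d/2\rfloor$ and $a=2n-1$. For an even integer $r$ with $2\le r<n/2$, set $E=(n-1)a^{r-1}$ and consider the following monomials in $U,V,Y_1,\dots,Y_r$:
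$$M_1=UV^nY_1^{n-1},\qquad M_j=Y_{j-1}Y_j^{a}\quad(2\le j\le r),\qquad M=U^{n-2r}\,V\,Y_1(Y_2\cdots Y_r)^2.$$
We also allow $r=0$. In this case there are no $Y_j$ or $M_j$, and we set $E=1$ and $M=U^{n-1}V$. In all cases, $M$ has degree $n$ and each $M_j$ has degree $2n$.

\begin{lemma}\label{block}
Let $Z>0$.
\begin{enumerate}
\item[(i)] At any point with nonnegative coordinates where $U\le Z$ and $M_j\le Z^{2n}$ for all $j$, we have $M\le Z^n(V/Z)^{1/E}$.
\item[(ii)] If $U=Z\le V\le1$, there are $Y_1,\dots,Y_r\in(0,\sqrt Z\,]$ such that $M_j=Z^{2n}$ for all $j$ and $M=Z^n(V/Z)^{1/E}$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof.}
The case $r=0$ is clear. For $r\ge2$, consider the positive numbers
$$\lambda_1=\frac{1-1/E}n,\qquad\lambda_j=\frac{1-(-a)^{j-r-1}}n\quad(2\le j\le r),\qquad\mu=n-2r-\lambda_1.$$
They satisfy $a\lambda_r=2$ and $a\lambda_j+\lambda_{j+1}=2$ for $2\le j<r$. Since $r$ is even, they also satisfy $(n-1)\lambda_1+\lambda_2=1$. Comparing the exponents of each variable, we find that
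\begin{equation}\label{identity}
M=V^{1/E}\,U^\mu\prod_{j=1}^rM_j^{\lambda_j}.
\end{equation}
Taking degrees gives $\mu+2n\sum_j\lambda_j=n-1/E$, and (i) follows.

For (ii), take $Y_j=Z(V/Z)^{c_j}$ with $c_j=-\frac n{n-1}(-a)^{1-j}$. Then $M_j=Z^{2n}$ for all $j$, and the value of $M$ is given by (\ref{identity}). Finally, $Y_j\le\sqrt Z$ because $c_j\le1/2$ and $1\le V/Z\le1/Z$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{sharp}.}
Write $k-1=\sum_{i=1}^\ell(r_i+1)$, with even integers $0\le r_i<n/2$ to be chosen at the end. The $k$ variables are $U$ and, for $1\le i\le\ell$, a block $Y_{i,1},\dots,Y_{i,r_i},W_i$. Set $W_0=1$. Let $M_{i,j}$, $M^{(i)}$ and $E_i$ be the monomials and the integer defined above for $r=r_i$, $V=W_{i-1}$ and $Y_j=Y_{i,j}$. Define
$$Q=U^{2n}+\sum_{i=1}^\ell\Big(\sum_{j=1}^{r_i}M_{i,j}+\big(W_i^n-M^{(i)}\big)^2\Big),\qquad P=2^{\tau-2}Q-U^aW_\ell.$$
The degree of $P$ is at most $2n\le d$. When the squares are expanded no monomial occurs twice, so the coefficients of $P$ have absolute value at most $2^{\tau-1}$. Let $\Pi_i=\prod_{j\le i}nE_j$ and $\Pi=\Pi_\ell$.

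\smallskip
\emph{The minimum is negative.} Let $0<Z<1$, $U=Z$ and $W_i=Z^{1-1/\Pi_i}$, and choose the $Y_{i,j}$ by Lemma \ref{block}(ii). Then $W_i^n=M^{(i)}$ for all $i$, so
$$P\le2^{\tau-2}kZ^{2n}-Z^{2n-1/\Pi}$$
at this point. All its coordinates are at most $\sqrt Z$. For small $Z$, it is therefore a point of $\Delta_k$ where $P<0$.

\smallskip
\emph{The minimum is small.} Consider any point of $\Delta_k$ where $P<0$, and let $Z=Q^{1/(2n)}$ there. Then $0<U\le Z$, $M_{i,j}\le Z^{2n}$ and $W_i^n\le M^{(i)}+Z^n$. Moreover, $P<0$ implies
\begin{equation}\label{ratio}
W_\ell/Z>2^{\tau-2},
\end{equation}
and in particular $Z<1$. We claim that $W_i/Z\le2Z^{-1/\Pi_i}$ for all $i$. This is clear for $i=0$. If it holds for $i-1$, Lemma \ref{block}(i) gives
$$(W_i/Z)^n\le(W_{i-1}/Z)^{1/E_i}+1\le3Z^{-n/\Pi_i}\le2^nZ^{-n/\Pi_i},$$
which proves the claim. Together with (\ref{ratio}), it yields $Z<2^{-(\tau-3)\Pi}$. As $P\ge-U^aW_\ell\ge-Z^a$ at our point, we conclude that
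$$-2^{-(\tau-3)a\Pi}\le\min_{\Delta_k}P<0.$$

\smallskip
\emph{Choice of the blocks.} Since $a\ge9$, a block of size $r+1\ge3$ contributes to $\Pi$ the factor
$$nE=\frac{a^2-1}4\,a^{r-1}\ge\frac{20}{81}\,a^{r+1}\ge e^{-7/5}a^{r+1}.$$
A block of size $1$ contributes $n\ge a/2$. The largest admissible size is $s=2\lfloor(n-1)/4\rfloor+1$. It satisfies $s\ge3$ and $a\le4s+3\le5s$, so a block of size $s$ contributes at least
$$\big(ae^{-7/(5s)}\big)^s\ge\Big(a-\frac{7a}{5s}\Big)^s\ge(a-7)^s.$$
Take $\lfloor(k-1)/s\rfloor$ blocks of size $s$. If any variables remain, they form either one block of odd size, or one block of odd size and one of size $1$. Then
$a\Pi\ge\frac{10}{81}(a-7)^k\ge\frac19(d-9)^k$.
\end{proof}

\subsection{Positive polynomials beyond sums of squares}

In the example of \cite{JP}, two new variables raise a small quantity to the power $d^2/4$. We reach about $4d^2/15$ by replacing the sum of two squares with a norm from a cubic extension. That plane curves of degree $d$ can beat such squares by a constant factor was shown by Gusein-Zade and Nekhoroshev \cite{GZN}; here we need a gain that can be iterated. The identity we use is derived from Birch's example of polynomials $f,g$ with $f^3-g^2$ of small degree \cite{BCHS}.

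Let $\xi(\eta)=(1-T)\eta^2+(2T-1)(\eta-1)$ and
$$R(W,T,Z)=\prod_{\eta^3-\eta^2+\eta=T}\big(W+\xi(\eta)-Z\eta\big)\in\Z[W,T,Z],$$
where the product runs over the three roots $\eta$. Give $\eta,T,Z,W$ the weights $1,3,4,5$. Each factor has weight at most $5$, and the elementary symmetric functions of the roots are $1,1,T$. Hence every monomial $W^iT^jZ^l$ of $R$ satisfies
\begin{equation}\label{weights}
5i+3j+4l\le15.
\end{equation}
Also, $R$ is the determinant of the multiplication by $(W+1-2T)+(2T-1-Z)\eta+(1-T)\eta^2$ in the basis $1,\eta,\eta^2$. Multiplication by $\eta$ increases norms by a factor of at most $3$, so each column has norm at most $4+4\cdot3+2\cdot9=34$. Therefore $\|R\|\le34^3<2^{16}$.

For $d\ge5$, let $\alpha=\lfloor d/3\rfloor$, $\beta=\lfloor d/5\rfloor$ and
$$\Gamma(x,y,z)=8^5\,R\Big(\frac{x^\alpha-y}8,\ \frac{y^\beta}8,\ z\Big).$$
By (\ref{weights}), $\Gamma$ has integer coefficients and degree at most $d$. Moreover, $\|\Gamma\|<2^{31}$.

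\begin{lemma}\label{norm}
The polynomial $\Gamma$ is nonnegative on $[0,1]^3$ and vanishes at the origin. Every zero of $\Gamma$ in $[0,1]^3$ with $x>0$ has $z>0$. For each $x\in(0,1]$, there is such a zero with $y\le x$ and $z\le6^{-4}x^{4\alpha\beta}$.
\end{lemma}

\begin{proof}{Proof.}
Let $(x,y,z)\in[0,1]^3$, $W=(x^\alpha-y)/8$ and $T=y^\beta/8$. The function $\eta^3-\eta^2+\eta$ is strictly increasing on $\R$, so it takes the value $T$ at a unique real number $\rho$, which depends continuously on $y$. Since $1-\rho+\rho^2\ge3/4$, we have $0\le\rho\le y^\beta/6$, and $\rho=0$ only if $y=0$. The other two roots $\eta_1,\bar\eta_1$ are not real and satisfy
$$\eta^2=(1-\rho)\eta-(1-\rho+\rho^2).$$
Substituting this relation and $T=\rho-\rho^2+\rho^3$ into $\xi$, we get
$$\xi(\eta_1)=\rho^4\eta_1-\omega,\qquad\hbox{where }\ \omega=\rho^2-\rho^3(1-\rho)^2\ge0.$$
Therefore
$$R(W,T,z)=\big(W+\xi(\rho)-z\rho\big)\,\big|W-\omega+(\rho^4-z)\eta_1\big|^2.$$
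As $\xi(\rho)\ge(1-2T)(1-\rho)\ge5/8$, the first factor is at least $-\frac18+\frac58-\frac16>0$. Thus $\Gamma(x,y,z)\ge0$, with equality if and only if
$$x^\alpha=y+8\omega\qquad\hbox{and}\qquad z=\rho^4.$$
These equations hold at the origin. If $x>0$, the first one forces $y>0$, and then $z>0$. For a given $x\in(0,1]$, the first equation has a solution $y\in(0,x^\alpha]$ by the intermediate value theorem, and the corresponding $z$ is at most $(y^\beta/6)^4\le6^{-4}x^{4\alpha\beta}$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{positive}(a).}
A polynomial need not involve all the variables, so $m_{k,d,\tau}$ is non-increasing in $k$ and we may assume $k=2\ell+1$. Let $h=2^{\lfloor(\tau-1)/2\rfloor}$ and
$$P=(hX_1-1)^2+\sum_{i=1}^\ell\Gamma(X_{2i-1},X_{2i},X_{2i+1})+X_k^d.$$
Since $\Gamma$ has no constant term, a monomial occurs in at most two of its copies. So the coefficients of $P$ are bounded in absolute value by $h^2+2\|\Gamma\|+1<2^\tau$.

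All the summands are nonnegative on $\Delta_k$. If they all vanished at a point, Lemma \ref{norm} would give successively $x_1>0$, $x_3>0,\dots,x_k>0$, contradicting $x_k^d=0$. Hence $P$ is positive on $\Delta_k$.

Starting from $x_1=1/h$, Lemma \ref{norm} provides a point where all the summands but the last one vanish and $x_k\le h^{-(4\alpha\beta)^\ell}$. Its coordinates add up to at most $\frac2h\sum_{i\ge0}6^{-4i}<1$, so it lies in $\Delta_k$. The value of $P$ there is at most $h^{-d(4\alpha\beta)^\ell}$.
\end{proof}

\subsection{Positive polynomials of degree three}

We iterate a quadratic map which preserves a sphere. The equation of the sphere then serves to cancel the quartic terms of a sum of squares. For $x=(a,b,c)$, let
$$g(x)=a^2+b^2+c^2-a,\qquad q(x)=\big(4c^2-2g(x),\ 2c(1-2a),\ 4bc\big).$$
With $|\cdot|$ the Euclidean norm of $\R^3$, let
$$C(x,y)=|y-q(x)|^2-4g(x)^2.$$
The quadratic part of $q$ is $(2(c^2-a^2-b^2),-4ac,4bc)$, whose squared norm is $4(a^2+b^2+c^2)^2$. Hence $C$ has degree $3$. Also, $\|C\|\le9^2+7^2+5^2+4\cdot4^2=219$. If $g(x)=0$, then $g(q(x))=16c^2(a^2+b^2+c^2-a)=0$.

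\begin{lemma}\label{cubic}
If $x,z\in\Delta_3$, $y\in\R^3$ and $g(z)=0$, then $C(x,y)\ge\frac12|y-q(z)|^2-76|x-z|^2$.
\end{lemma}

\begin{proof}{Proof.}
On $\Delta_3$, the squares of the entries of the Jacobian matrix of $q$ add up to $2(2-4a)^2+32b^2+48c^2\le56$, and $|\nabla g|^2\le5$. By convexity, $|q(x)-q(z)|^2\le56|x-z|^2$ and $4g(x)^2\le20|x-z|^2$. Now use $|y-q(x)|^2\ge\frac12|y-q(z)|^2-|q(x)-q(z)|^2$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{positive}(b).}
We may assume $k=3n$. Let $s=\lfloor(\tau-8n+3)/4\rfloor$, $h=2^s$ and $\varepsilon=4/h$. The hypothesis on $\tau$ gives $s-2\ge\tau/8$, so $\varepsilon\le2^{-\tau/8}\le1/16$. Define points $z_j=(a_j,b_j,c_j)$ by
$$z_1=\frac{(1,h,h)}{1+2h^2},\qquad z_{j+1}=q(z_j).$$
Since $g(z_1)=0$, we have $g(z_j)=0$ and $z_{j+1}=(4c_j^2,\,2c_j(1-2a_j),\,4b_jc_j)$ for all $j$. By induction,
$$0<a_j,b_j\le\tfrac14\,\varepsilon^{f_j},\qquad0<c_j\le\tfrac18\,\varepsilon^{f_{j+1}}.$$
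In particular, $z=(z_1,\dots,z_n)\in\Delta_{3n}$.

Group the variables into triples $x_1,\dots,x_n$, the last variable being $X_{3n}$. With $K=256$, let
$$P=K^{n-1}\big|(1+2h^2)x_1-(1,h,h)\big|^2+\sum_{j=1}^{n-1}K^{n-1-j}\,C(x_j,x_{j+1})+X_{3n}^3.$$
This is an integer polynomial of degree $3$, and
$\|P\|\le K^{n-1}(27h^4+2)<2^{8n-3+4s}\le2^\tau$.
Since $K/2-76>K/8$, Lemma \ref{cubic} shows that, on $\Delta_{3n}$,
$$P\ge\frac18\sum_{j=1}^nK^{n-j}|x_j-z_j|^2+X_{3n}^3.$$
The right hand side is positive because $c_n>0$. Finally,
$P(z)=c_n^3\le\varepsilon^{3f_{n+1}}\le2^{-3\tau f_{n+1}/8}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} S. Basu, R. Leroy, M.-F. Roy, A bound on the minimum of a real positive polynomial over the standard simplex. arXiv:0902.3304 (2009).

\bibitem{BCHS} B. J. Birch, S. Chowla, M. Hall Jr., A. Schinzel, On the difference $x^3-y^2$. Norske Vid. Selsk. Forh. 38 (1965), 65--69.

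\bibitem{BY} W. D. Brownawell, C. K. Yap, Lower bounds for zero-dimensional projections. Proc. ISSAC 2009, ACM.

\bibitem{Canny} J. Canny, Generalised characteristic polynomials. J. Symbolic Comput. 9 (1990), 241--250.

\bibitem{CLO} D. Cox, J. Little, D. O'Shea, \emph{Using Algebraic Geometry}, 2nd ed. Springer, 2005.

\bibitem{dLS} J. A. de Loera, F. Santos, An effective version of P\'olya's theorem on positive definite forms. J. Pure Appl. Algebra 108 (1996), 231--240.

\bibitem{EMT} I. Z. Emiris, B. Mourrain, E. P. Tsigaridas, The DMM bound: multivariate (aggregate) separation bounds. Proc. ISSAC 2010, ACM, 243--250. arXiv:1005.5610.

\bibitem{GZN} S. M. Gusein-Zade, N. N. Nekhoroshev, Singularities of type $A_k$ on plane curves of a chosen degree. Funct. Anal. Appl. 34 (2000), 214--215.

\bibitem{JP} G. Jeronimo, D. Perrucci, On the minimum of a positive polynomial over the standard simplex. J. Symbolic Comput. 45 (2010), 434--442. arXiv:0906.4377.

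\bibitem{JPT} G. Jeronimo, D. Perrucci, E. Tsigaridas, On the minimum of a polynomial function on a basic closed semialgebraic set and applications. SIAM J. Optim. 23 (2013), 241--255. arXiv:1112.0544.

\bibitem{PR} V. Powers, B. Reznick, A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra. J. Pure Appl. Algebra 164 (2001), 221--229.

\bibitem{Qi} L. Qi, Eigenvalues of a real supersymmetric tensor. J. Symbolic Comput. 40 (2005), 1302--1324.

\bibitem{Sombra} M. Sombra, The height of the mixed sparse resultant. Amer. J. Math. 126 (2004), 1253--1260.

\end{thebibliography}

\end{document}
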